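\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\tL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dj}{\dot\Delta_j}

\begin{document}
\title[A short proof for fluid--particle models in critical spaces]
{A short proof of global existence and the vanishing viscosity limit
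for the compressible Navier--Stokes--Vlasov--Fokker--Planck system in
critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Shou recently proved that the compressible
Navier--Stokes--Vlasov--Fokker--Planck system is globally well posed
near equilibrium in critical Besov spaces, in every dimension $d\ge2$.
The obstacle is a pair of quadratic drag terms with no spatial
derivative, which they remove by a nonlinear normal form. We give a
shorter proof that needs no normal form. The two terms together are an
eigenvector of the linear relaxation operator, so subtracting one
explicit time integral turns them into a source with a derivative. The
resulting linear estimate is uniform in the viscosity. It also yields
their theorems on the Euler--Vlasov--Fokker--Planck system, the
inviscid limit with rate $\mathcal O(\varepsilon)$, and time decay.
\end{abstract}

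\maketitle

\section{Introduction}

A spray or a suspension can be modelled by a kinetic equation for the
particles, coupled through friction to the equations of the surrounding
fluid. The model studied here is the compressible
Navier--Stokes--Vlasov--Fokker--Planck (NS--VFP) system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla P(\rho)
 =\cA u-\int_{\R^d}(u-v)F\,dv,\\
&\partial_tF+v\cdot\nabla F+\dive_v\big((u-v)F-\nabla_vF\big)=0,
\end{aligned}
\right.
\end{equation}
with $x,v\in\R^d$ and $d\ge2$. Here $\rho$ and $u$ are the density and
velocity of the fluid, $F$ is the distribution of the particles, and
$\nabla$ and $\dive$ act on $x$. The pressure is smooth with $P'>0$.
The viscous operator is $\cA=\mu\Delta+(\mu+\lambda)\nabla\dive$, with
$\mu>0$ and $\kappa:=2\mu+\lambda>0$. The case $\mu=\lambda=0$ is the
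Euler--VFP system.

Mellet and Vasseur \cite{MV} obtained global weak solutions of
\eqref{sys} in a bounded domain. For incompressible fluids, classical
solutions near a Maxwellian are due to Goudon, He, Moussa and Zhang
\cite{GHMZ} and, without viscosity, to Carrillo, Duan and Moussa
\cite{CDM}. Compressible counterparts are in \cite{CKL,DL,LMW}. Li, Wang
and Wang \cite{LWW} justified the inviscid limit on bounded time
intervals. Li, Ni and Wang \cite{LNW} did so for all time, in $H^3$ and
with a density-dependent friction.

The strong solutions in these works have Sobolev regularity above the
scaling of the fluid equations. The critical theory goes back to Danchin
\cite{D00} for compressible Navier--Stokes flows; see \cite{CD,SXZ} for
partially dissipative hyperbolic systems. Li and Shou \cite{LS} extended
it to \eqref{sys}. They proved global well-posedness for small critical
data, bounds uniform in the viscosity, a global inviscid limit and decay
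rates. Their proof replaces the particle momentum and the microscopic
part of $F$ by nonlinear unknowns. At critical regularity these must be
truncated in frequency, the truncation errors must be estimated, and the
original unknowns must then be recovered.

In this paper we prove all five main theorems of \cite{LS} without these
steps. The new ingredient is the elementary linear estimate of
Lemma~\ref{filter}. No result of \cite{LS} is used.

Section \ref{s:main} states the theorems and describes the method.
Section \ref{s:global} proves the main theorem, on global existence in
the critical space. Sections \ref{s:unif}, \ref{s:limit} and
\ref{s:decay} treat the uniform bounds, the inviscid limit and the
decay. Appendix \ref{s:tools} lists the standard tools that we quote.
Appendix \ref{s:constr} contains the construction of solutions,
positivity and uniqueness.

\section{Main results}\label{s:main}

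Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $e_0=M^{1/2}$, and write
$\rho=1+\varrho$ and $F=M+e_0f$. Let $H=L^2(\R^d_v)$, and let $H_\nu$ be
the space with norm $(\|\nabla_vg\|_H^2+\|(1+|v|)g\|_H^2)^{1/2}$. Put
\[
a=\langle f,e_0\rangle_H,\qquad b=\langle f,ve_0\rangle_H,\qquad
\mathbf Pf=(a+b\cdot v)e_0,\qquad f^\perp=f-\mathbf Pf.
\]
Set $\Lambda=\frac v2-\nabla_v$ and $\Lambda^*=\frac v2+\nabla_v$. The
Fokker--Planck operator $\mathcal L=-\Lambda\cdot\Lambda^*$ equals $-n$
on the Hermite functions of degree $n$. This fact and the identity
\[
-\langle\mathcal Lg,g\rangle_H=\|\Lambda^*g\|_H^2
=\|\nabla_vg\|_H^2+\tfrac14\|vg\|_H^2-\tfrac d2\|g\|_H^2
\]
give $-\langle\mathcal Lf^\perp,f^\perp\rangle_H\sim\|f^\perp\|_{H_\nu}^2$.
The Cauchy problem for \eqref{sys} becomes
\begin{equation}\label{pert}
\left\{
\begin{aligned}
&\partial_t\varrho+\dive(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u+\rho^{-1}\nabla P(\rho)
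 =\rho^{-1}(\cA u+b-u-au),\\
&\partial_tf+v\cdot\nabla f-\mathcal Lf-u\cdot ve_0=u\cdot\Lambda f,\\
&(\varrho,u,f)|_{t=0}=(\varrho_0,u_0,f_0).
\end{aligned}
\right.
\end{equation}
As in \cite{LS} we normalize $P'(1)=1$; see Remark \ref{r:sound}.
Throughout,
\[
s=\tfrac d2-1,\qquad B^\sigma=\dot B^\sigma_{2,1}(\R^d_x),\qquad
B^\sigma_\infty=\dot B^\sigma_{2,\infty}(\R^d_x).
\]
Functions of $(x,v)$ are regarded as $H$-valued, and a subscript $\nu$
means that $H_\nu$ replaces $H$. The superscripts $\ell$ and $h$ denote
low and high frequencies (Appendix \ref{s:tools}). The norms of
\cite{LS} are
\begin{align*}
\mathcal E_0={}&\|\varrho_0\|_{B^s\cap B^{s+1}}+\|(u_0,f_0)\|_{B^s},\\
\mathcal E_t={}&\|\varrho\|_{L^\infty_t(B^s\cap B^{s+1})}
+\|(u,f)\|_{L^\infty_tB^s}
+\|(\varrho^\ell,u,f^\ell)\|_{L^1_tB^{s+2}}\\
&+\|\varrho^h\|_{L^1_tB^{s+1}}+\|f^h\|_{L^1_tB^s}
+\|u-b\|_{L^2_tB^s}+\|f^\perp\|_{L^2_tB^s_\nu}.
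\end{align*}
A \emph{strong solution} on $[0,T]$ is a distributional solution with
$\mathcal E_T<\infty$ and $\inf\rho>0$. The last condition is automatic
if $\inf\rho_0>0$, because $u\in L^1_T(\mathrm{Lip})$. The main theorem
is \cite[Theorem 2.1]{LS}.

\begin{theorem}\label{t1}
Let $d\ge2$. There are $\delta_0,C_0>0$, depending only on $d$, $\mu$,
$\lambda$ and $P$, with the following property. If $\rho_0>0$,
$F_0\ge0$ and $\mathcal E_0\le\delta_0$, then \eqref{pert} has a unique
global strong solution, and
\[
\sup_{t\ge0}\mathcal E_t\le C_0\,\mathcal E_0 .
\]
It satisfies $\rho>0$, $F\ge0$, $\varrho\in C(\R_+;B^s\cap B^{s+1})$ and
$(u,f)\in C(\R_+;B^s)$. In particular $t\mapsto\mathcal E_t$ is
continuous.
\end{theorem}

In the other results $\mu=\lambda=\eps\in[0,1]$, so that the Euler--VFP
system is included. Let
$\mathcal Z_0=\|(\varrho_0,u_0,f_0)\|_{B^s\cap B^{s+2}}$ and
\begin{align*}
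\mathcal Z_t={}&\|(\varrho,u,f)\|_{L^\infty_t(B^s\cap B^{s+2})}
+\|(\varrho,u,f)\|_{L^1_tB^{s+2}}
+\eps\|u\|_{L^1_t(B^{s+2}\cap B^{s+3})}\\
&+\|u-b\|_{L^2_t(B^s\cap B^{s+2})}
+\|f^\perp\|_{L^2_t(B^s_\nu\cap B^{s+2}_\nu)}.
\end{align*}
The next three theorems contain \cite[Theorems 2.2--2.5]{LS}.

\begin{theorem}\label{t2}
There are $\delta_1,C_1>0$, depending only on $d$ and $P$, with the
following property. If $\eps\in[0,1]$, $\rho_0>0$, $F_0\ge0$ and
$\mathcal Z_0\le\delta_1$, then \eqref{pert} has a unique global strong
solution with $\mathcal Z_t<\infty$ for all $t$. It satisfies
$\sup_{t\ge0}\mathcal Z_t\le C_1\mathcal Z_0$, $\rho>0$, $F\ge0$ and
$(\varrho,u,f)\in C(\R_+;B^s\cap B^{s+2})$. In particular
$t\mapsto\mathcal Z_t$ is continuous.
\end{theorem}

\begin{theorem}\label{t3}
Take two solutions given by Theorem \ref{t2}, with viscosities
$\eps\in(0,1]$ and $0$, and let $(\delta\varrho,\delta u,\delta f)$ be
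their difference. If
$\|(\delta\varrho,\delta u,\delta f)(0)\|_{B^s}\le\eps$, then
\[
\sup_{t\ge0}\|(\delta\varrho,\delta u,\delta f)(t)\|_{B^s}\le C\eps,
\qquad
\sup_{t\ge0}\|(\delta\varrho,\delta u,\delta f)(t)\|_{L^\infty_x}
\le C\sqrt\eps,
\]
with $C$ independent of $\eps$.
\end{theorem}

\begin{theorem}\label{t4}
In Theorem \ref{t2}, suppose also that
$(\varrho_0,u_0,f_0)\in B^{\sigma_1}_\infty$ for some
$\sigma_1\in[-d/2,s)$. Then
\begin{align}
\|(\varrho,u,f)(t)\|_{B^\sigma}&\le C(1+t)^{-\frac{\sigma-\sigma_1}2}
&&(\sigma_1<\sigma\le d/2+1),\label{dec1}\\
\|(u-b,f^\perp)(t)\|_{B^\sigma}
&\le C(1+t)^{-\frac{\sigma-\sigma_1}2-\frac12}
&&(\sigma_1<\sigma\le d/2),\label{dec2}
\end{align}
with $C$ independent of $t\ge0$ and $\eps\in[0,1]$.
\end{theorem}

\begin{remark}\normalfont
The threshold $\delta_1$ does not depend on $\sigma_1$ or $\sigma$. The
auxiliary local theory for large data in \cite[Appendix B]{LS} is
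neither needed nor reproved here.
\end{remark}

We now describe the method. Every nonlinear term of \eqref{pert} is
bounded in $L^1(\R_+;B^s)$ by routine product laws, except for
\[
Q=(0,\,-au,\,u\cdot\Lambda\mathbf Pf)
=\big(0,\,-au,\ au\cdot ve_0+(v\otimes v-\mathrm{Id}):(u\otimes b)\,e_0\big).
\]
At low frequencies $Q$ lies in $L^1B^{s+1}$, which is one derivative
short. Let $\cR$ be the part of the linearized operator that contains no
$x$-derivative. The relative velocity relaxes at rate $2$, and so do the
Hermite functions of degree two. Consequently
\[
\cR Q=2Q .
\]
Hence $W(t)=\int_0^te^{-2(t-\tau)}Q(\tau)\,d\tau$ solves
$\partial_tW+\cR W=Q$. Subtracting $W$ from the solution replaces $Q$ by
$x$-derivatives of $W$, and this supplies the missing derivative.

This step is linear in $Q$. It does not differentiate $Q$ in time, and
it does not divide by $1+a$, which need not be bounded at critical
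regularity. The same estimate therefore applies to differences of
solutions and at every level of regularity. One Lyapunov functional
replaces the six used in \cite{LS}, and the decay rates follow without
time weights.

The other ingredients are known. The statements, and the use of
$L^2$-in-time bounds on $u-b$ and $f^\perp$, come from \cite{LS}. That
a source with no conservative component behaves like a derivative is a
familiar principle of decay theory; see Bianchini, Hanouzet and Natalini
\cite{BHN}, and also \cite{SXZ}. Lemma \ref{filter} is a form of this
principle suited to critical norms. The functional of Lemma \ref{lyap}
is of Kawashima type, as in \cite{CDM,DL,LS}. The symmetrizing variable
is from \cite{MUK}, and the effective velocity from Hoff \cite{Hoff} and
Haspot \cite{Has}. The uniqueness proof adapts Danchin's logarithmic
argument \cite{D05}. The decay proof combines a propagated low-order
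norm, as in \cite{GW,XX}, with an integral inequality of the kind used
in \cite{Kom}.

\section{Global existence}\label{s:global}

\subsection{A priori estimate}

We replace $\varrho$ by $r=\int_1^\rho\sqrt{P'(z)}\,dz/z$. The functions
$\chi(r)=\sqrt{P'(\rho)}-1$ and $k(r)=1-1/\rho$ are smooth and vanish at
$r=0$. Put $V=(r,u)$ and $U=(r,u,f)$, with values in
$\mathcal H=\R\times\R^d\times H$. Then \eqref{pert} reads
\begin{equation}\label{eq}
\partial_tU+\LL U=N,\qquad \LL=\cT+\cR,\qquad N=-\cB U+G+Q,
\end{equation}
where
\begin{align*}
\cT U&=(\dive u,\ \nabla r-\cA u,\ v\cdot\nabla f),\\
\cR U&=(0,\ u-b,\ -\mathcal Lf-u\cdot ve_0),\\
\cB U'&=\big(u\cdot\nabla r'+\chi(r)\dive u',\
 u\cdot\nabla u'+\chi(r)\nabla r'+k(r)\cA u',\ 0\big),\\
G&=\big(0,\ k(r)(u-b+au),\ u\cdot\Lambda f^\perp\big),\\
Q&=q(u,f):=(0,\ -au,\ u\cdot\Lambda\mathbf Pf).
\end{align*}
The first-order part of $\cB U'$ has the form
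$S\nabla V'=\sum_iS_i\partial_iV'$. The matrices $S_i$ are symmetric and
depend linearly on $(u,\chi(r))$.

The operator $\cR$ is symmetric, and
$\langle\cR U,U\rangle_{\mathcal H}
=|u-b|^2-\langle\mathcal Lf^\perp,f^\perp\rangle_H$. Let
$\cK\subset\mathcal H$ be the finite-dimensional space spanned by
\[
(0,\,y,\,-y\cdot ve_0),\quad y\in\R^d,\qquad\text{and}\qquad
(0,\,0,\,(v_iv_l-\delta_{il})e_0),\quad 1\le i,l\le d.
\]
Applying $\cR$ to these vectors, we find
\begin{equation}\label{eigen}
\cR=2\ \text{ on }\cK,\qquad\text{and $q$ is a bounded bilinear map
$\R^d\times H\to\cK$.}
\end{equation}

We write $z_j=\Dj z$ and $\|z\|_\sigma=\|z\|_{B^\sigma}$. The symbols
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_x$, and
$\|z\|_{L^p}$ is the norm in $L^p(I;L^2_x)$ on the current time interval
$I=[t_0,t_1]$. A function is \emph{$j$-localized} if its spectrum lies
in $\{\frac342^j\le|\xi|\le\frac832^j\}$. The dissipated quantities are
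\[
\cD U=\big(u-b,\ f^\perp,\ (-\cA)^{1/2}u\big),
\]
where $f^\perp$ is measured in $H_\nu$. For $j$-localized $U$ and $Q$,
let $\omega_j=\min(1,4^j)$ and
\[
[U]=\|U\|_{L^\infty}+\omega_j\|U\|_{L^1}+\|\cD U\|_{L^2},\qquad
|Q|_*=\omega_j^{1/2}\|Q\|_{L^1}+\|Q\|_{L^2}.
\]
Note that $\omega_j^{1/2}\|U\|_{L^2}\le[U]$. On $I=[0,T]$ we put
\[
X_T=\sum_{j\in\mathbb Z}2^{js}[U_j]
+\sum_{j>0}2^{js}\big(2^j\|r_j\|_{L^\infty}+2^j\|r_j\|_{L^1}
+4^j\|u_j\|_{L^1}\big),
\]
and we let $X_{\rm in}=\|U(0)\|_s+\|r(0)\|_{s+1}$. To cover approximate
solutions as well, we consider
\begin{equation}\label{eqJ}
\partial_tU+\LL U=JN,\qquad JU=U,
\end{equation}
where $J$ is the identity or the orthogonal projection
$J_n=\mathbf 1_{\{2^{-n}\le|D_x|\le2^n\}}$. Constants never depend on
$J$ or $I$. The energy computations on dyadic blocks are justified by
Lemma \ref{lions}.

\begin{proposition}\label{p1}
There are $c,C>0$ such that every solution of \eqref{eqJ} with
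$X_T\le c$ satisfies $X_T\le C(X_{\rm in}+X_T^2)$.
\end{proposition}

\subsection{Low-frequency analysis}

The two lemmas below hold for all $j\in\mathbb Z$ and all
$\mu,\kappa\ge0$. Their constants depend only on $d$ and on an upper
bound for $\mu$ and $\kappa$.

\begin{lemma}\label{lyap}
Let $U$ be a $j$-localized solution of $\partial_tU+\LL U=\Phi$. There
is a quadratic functional $E\sim\|U\|^2$ such that
\begin{equation}\label{lyapineq}
\frac{dE}{dt}+c\big(\omega_jE+\|\cD U\|^2\big)
\le2\langle\Phi,U\rangle+C2^{-|j|}\|\Phi\|\,\|U\|.
\end{equation}
\end{lemma}

\begin{proof}
The first-order part of $\cT$ is skew-symmetric, so
$\langle\LL U,U\rangle\gtrsim\|\cD U\|^2$. Let
\[
\Theta_{il}=\langle f^\perp,(v_iv_l-\delta_{il})e_0\rangle_H,\qquad
\Xi_{ilm}=\langle f^\perp,v_m(v_iv_l-\delta_{il})e_0\rangle_H .
\]
Suppose first that $\Phi=0$. The moments of the kinetic equation satisfy
\begin{gather*}
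\partial_ta+\dive b=0,\qquad
\partial_tb+\nabla a+\dive\Theta=u-b,\\
\partial_t\Theta+2\Theta+\nabla b+(\nabla b)^{\mathsf T}+\dive\Xi=0.
\end{gather*}
Therefore
\begin{align*}
\tfrac d{dt}\langle u,\nabla r\rangle
&=-\|\nabla r\|^2+\|\dive u\|^2+\langle\cA u+b-u,\nabla r\rangle,\\
\tfrac d{dt}\langle b,\nabla a\rangle
&=-\|\nabla a\|^2+\|\dive b\|^2+\langle u-b-\dive\Theta,\nabla a\rangle,\\
\tfrac d{dt}\langle\Theta,\nabla b\rangle
&=-\|\nabla b\|^2-\|\dive b\|^2
-\langle2\Theta+\dive\Xi,\nabla b\rangle
+\langle\dive\Theta,\nabla a+\dive\Theta+b-u\rangle.
\end{align*}
Let $\theta=\max(1,2^j)$. Each of $\cA u$, $u-b$, $\nabla(u-b)$,
$\Theta$, $\nabla\Theta$ and $\nabla\Xi$ has norm at most
$C\theta\|\cD U\|$. In particular
$\|\dive u\|^2\le2\|\dive b\|^2+C\theta^2\|\cD U\|^2$. By Young's
inequality, the functional
$\mathcal I=\langle u,\nabla r\rangle+\langle b,\nabla a\rangle
+3\langle\Theta,\nabla b\rangle$ satisfies
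\[
\frac{d\mathcal I}{dt}\le-\frac12\|\nabla(r,a,b)\|^2+C\theta^2\|\cD U\|^2 .
\]
A source $\Phi$ adds at most $C2^j\|\Phi\|\|U\|$ to the right-hand side.
Now $2^j\theta^{-2}=2^{-|j|}$, $4^j\theta^{-2}=\omega_j$ and
$\|U\|\lesssim\|(r,a,b)\|+\|\cD U\|$. So
$E=\|U\|^2+\eta\theta^{-2}\mathcal I$ has the required properties for a
small fixed $\eta>0$.
\end{proof}

\begin{lemma}\label{filter}
Let $U$ and $Q$ be $j$-localized, let $Q$ take values in $\cK$, and
suppose that $\partial_tU+\LL U=\Phi+Q$. Then
\begin{equation}\label{block}
[U]\lesssim\|U(t_0)\|+\|\Phi\|_{L^1}+|Q|_* .
\end{equation}
\end{lemma}

\begin{proof}
First let $Q=0$. Divide \eqref{lyapineq} by $\sqrt{E+\eta}$, integrate,
and let $\eta\to0$. This bounds $\|U\|_{L^\infty}+\omega_j\|U\|_{L^1}$.
Integrating \eqref{lyapineq} itself then bounds $\|\cD U\|_{L^2}$. If
$j>0$, then $\|Q\|_{L^1}\le|Q|_*$ and we include $Q$ in $\Phi$.

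For $j\le0$, put
\[
W(t)=\int_{t_0}^te^{-2(t-\tau)}Q(\tau)\,d\tau .
\]
This function takes values in $\cK$, so $\partial_tW+\cR W=Q$ by
\eqref{eigen}. Hence
\[
\partial_t(U-W)+\LL(U-W)=\Phi-\cT W .
\]
Since $\cK$ is finite-dimensional and $j\le0$, we have
$\|\cT W\|\lesssim2^j\|W\|$ and $\|\cD W\|\lesssim\|W\|$. Young's
convolution inequality gives $\|W\|_{L^1}\le\|Q\|_{L^1}$ and
$\|W\|_{L^\infty}+\|W\|_{L^2}\lesssim\|Q\|_{L^2}$. Thus
$\|\cT W\|_{L^1}+[W]\lesssim|Q|_*$, and it remains to apply the first
case to $U-W$.
\end{proof}

\subsection{High-frequency analysis}

Here we use $\mu,\kappa>0$.

\begin{lemma}\label{high}
Let $U$ solve \eqref{eqJ} on $[0,T]$ with $\mathcal E_T<\infty$. For any
splitting $N=\Phi+Q'$ in which $Q'$ takes values in $\cK$,
\begin{equation}\label{linX}
X_T\lesssim X_{\rm in}+\|\Phi\|_{L^1B^s}+\sum_j2^{js}|Q'_j|_*
+\|u\|_{L^1B^{s+2}}\|r\|_{L^\infty B^{s+1}} .
\end{equation}
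\end{lemma}

\begin{proof}
Let
$m_j=\|U_j(0)\|+\|\Phi_j\|_{L^1}+|Q'_j|_*$. Lemma \ref{filter} gives
$[U_j]\lesssim m_j$, which controls the first sum in $X_T$. For $j>0$ it
also gives $\|U_j\|_{L^1}+\|N_j\|_{L^1}\lesssim m_j$.

Let $j>0$ and $w_j=u_j+\kappa^{-1}(-\Delta)^{-1}\nabla r_j$. Then
$\cA w_j=\cA u_j-\nabla r_j$ and $\dive u_j=\dive w_j+r_j/\kappa$. Write
$N^r$ and $N^u$ for the first two components of $N$. We obtain
\begin{align*}
\partial_tw_j-\cA w_j&=b_j-u_j+JN^u_j
+\kappa^{-1}(-\Delta)^{-1}\nabla(JN^r_j-\dive u_j),\\
\partial_tr_j+r_j/\kappa&=-\dive w_j
-J\Dj\big(u\cdot\nabla r+\chi(r)\dive u\big).
\end{align*}
The right-hand side of the first equation has norm at most
$C(\|U_j\|+\|N_j\|)$. So $4^j\|w_j\|_{L^1}\lesssim m_j$ by \eqref{heat}.
Testing the second equation with $r_j$ gives
\[
2^j\big(\|r_j\|_{L^\infty}+\|r_j\|_{L^1}\big)
\lesssim2^j\|r_j(0)\|+m_j+2^j\int_0^T\varphi_j\,dt,
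\]
where
\[
\varphi_j=\|\nabla u\|_{L^\infty_x}\|r_j\|+\|[\Dj,u]\cdot\nabla r\|
+\|\Dj(\chi(r)\dive u)\|.
\]
By \eqref{prod1}, \eqref{comp} and \eqref{comm},
$\sum_j2^{j(s+1)}\varphi_j\lesssim\|u\|_{s+2}\|r\|_{s+1}$. Finally,
$4^j\|u_j\|_{L^1}\lesssim4^j\|w_j\|_{L^1}+2^j\|r_j\|_{L^1}$. Multiply by
$2^{js}$ and sum.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p1}}]
The definition of $X_T$ and H\"older's inequality on each block give
\begin{multline}\label{Xcontrols}
\|U\|_{\tL^\infty B^s}+\|r\|_{\tL^\infty B^{s+1}}+\|u\|_{L^1B^{s+2}}
+\|(V,f^\ell)\|_{\tL^2B^{s+1}}\\
+\|(f^h,u-b,\Lambda f^\perp)\|_{\tL^2B^s}\lesssim X_T .
\end{multline}
By \eqref{prod1} and \eqref{comp}, at each time
\begin{equation}\label{Gpoint}
\|\cB U\|_s+\|G\|_s\lesssim\|r\|_{s+1}\|u\|_{s+2}
+\|V\|_{s+1}\big(\|V\|_{s+1}+\|(u-b,\Lambda f^\perp)\|_s
+\|u\|_{s+1}\|a\|_s\big).
\end{equation}
Since $\omega_j^{1/2}=\min(1,2^j)$, we also have
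\begin{align*}
\sum_j2^{js}|Q_j|_*
&\lesssim\|q(u,f^\ell)\|_{L^1B^{s+1}}+\|q(u,f^h)\|_{L^1B^s}
+\|Q\|_{\tL^2B^s}\\
&\lesssim\|u\|_{\tL^2B^{s+1}}\big(\|f^\ell\|_{L^2B^{s+1}}
+\|f^h\|_{L^2B^s}+\|f\|_{\tL^\infty B^s}\big).
\end{align*}
Thus, for $X_T\le c$,
\begin{equation}\label{nonlin}
\|\cB U\|_{L^1B^s}+\|G\|_{L^1B^s}+\sum_j2^{js}|Q_j|_*\lesssim X_T^2 .
\end{equation}
Now apply \eqref{linX} with $Q'=Q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
We have $X_{\rm in}\lesssim\mathcal E_0$ by \eqref{diff}. For any
solution of \eqref{eqJ}, $X_T$ is continuous in $T$ while it is finite,
and $X_{0+}\lesssim X_{\rm in}$. If $\delta_0$ is small, Proposition
\ref{p1} and a continuity argument therefore give
\begin{equation}\label{boot}
X_T<\infty\quad\Longrightarrow\quad X_T\le C\mathcal E_0 .
\end{equation}
This applies to the approximate solutions of Lemma \ref{constr}. That
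lemma provides a global solution of \eqref{eq} with
$X_\infty\le C\mathcal E_0$ and with the stated continuity in time.

We return to $\varrho=r+r\psi(r)$, where $\psi$ is smooth and
$\psi(0)=0$. By \eqref{Xcontrols}, the term $r\psi(r)$ is
$O(X_\infty^2)$ in $L^\infty(B^s\cap B^{s+1})$ and in $L^1B^{s+1}$. Its
low frequencies are then $O(X_\infty^2)$ in $L^1B^{s+2}$. Hence
$\mathcal E_t\lesssim X_t$. Continuity passes from $r$ to $\varrho$ by
\eqref{diff}, and $\rho>0$ because $r$ is uniformly small. Lemma
\ref{pos} gives $F\ge0$.

Consider any strong solution on $[0,T]$ with the same data. By
\eqref{Gpoint} and $\|Q\|_s\lesssim\|u\|_{s+1}\|f\|_s$, its nonlinearity
lies in $L^1_TB^s$. So \eqref{linX} with $Q'=0$ shows that $X_T<\infty$,
and \eqref{boot} shows that $X_T\le C\delta_0$. By Lemma \ref{uniq}, it
is the solution constructed above.
\end{proof}

\begin{remark}\label{r:sound}\normalfont
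If $P'(1)=c_*^2\ne1$, take $\chi=\sqrt{P'(\rho)}-c_*$. The terms
$\dive u$ and $\nabla r$ in $\cT$ then carry the factor $c_*$. One uses
$c_*^{-1}\langle u,\nabla r\rangle$ in $\mathcal I$ and
$w_j=u_j+c_*\kappa^{-1}(-\Delta)^{-1}\nabla r_j$. Elsewhere only
constants change.
\end{remark}

\section{Uniform-in-viscosity regularity estimates}\label{s:unif}

From now on $\mu=\lambda=\eps\in[0,1]$, and no constant depends on
$\eps$. The threshold $\delta_1$ will be decreased finitely many times.

\subsection{A priori estimate}

On $I=[t_0,t_1]$, define
\[
Z^+=\sum_j2^{j(s+2)}[U_j],\qquad Z=\sum_j2^{js}[U_j]+Z^+ .
\]
Then $X_T\lesssim Z$ when $I=[0,T]$. Moreover,
\begin{align}
\|U\|_{\tL^\infty(B^s\cap B^{s+2})}+\|U\|_{L^1B^{s+2}}
+\|U\|_{\tL^2(B^{s+1}\cap B^{s+2})}
+\|\cD U\|_{\tL^2(B^s\cap B^{s+2})}&\lesssim Z,\label{Zc}\\
\|U\|_{\tL^\infty B^{s+2}}+\|U^\ell\|_{L^2B^{s+3}}
+\|U^h\|_{L^2B^{s+2}}+\|\cD U\|_{L^2B^{s+2}}&\lesssim Z^+.\label{Zpc}
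\end{align}

\begin{proposition}\label{p2}
There is $c>0$ such that every solution of \eqref{eqJ} with $Z\le c$
satisfies
\begin{equation}\label{top}
Z^+\lesssim\|U(t_0)\|_{s+2},\qquad
Z+\eps\|u\|_{L^1B^{s+3}}\lesssim\|U(t_0)\|_{B^s\cap B^{s+2}} .
\end{equation}
\end{proposition}

\subsection{The quasilinear terms}

At regularity $s+2$ we cannot treat $\cB U$ as a source. However, the
block estimate tolerates this term.

\begin{lemma}\label{quasi}
There is $c_0>0$ with the following property. Suppose that the
coefficients of $\cB$ satisfy
$\|(S,k)\|_{L^\infty_{t,x}}+\|\nabla S\|_{L^1_tL^\infty_x}\le c_0$. Let
$U=JU$ and $Q=JQ$ be $j$-localized, with $Q$ valued in $\cK$. If
\[
\partial_tU+\LL U=J(-\cB U+\Phi)+Q,
\]
then \eqref{block} holds.
\end{lemma}

\begin{proof}
The symmetry of the $S_i$ and Bernstein's inequality give
\begin{align*}
|\langle\cB U,U\rangle|
&\lesssim\|\nabla S\|_{L^\infty_x}\|U\|^2+c_0\|\cD U\|^2,\\
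2^{-|j|}\|\cB U\|\,\|U\|
&\lesssim c_0\,\omega_j\big(\|U\|+\|\cD U\|\big)\|U\|.
\end{align*}
The terms with the factor $c_0$ are absorbed in \eqref{lyapineq}. The
remaining term acts as a source whose $L^1$ norm is at most
$Cc_0\|U\|_{L^\infty}$, so it is absorbed in $[U]$. This settles the
case $Q=0$, and hence the case $j>0$. For $j\le0$, subtract $W$ as in
Lemma \ref{filter}. The only new source is $J\cB W$, and
$\|\cB W\|\lesssim2^j\|W\|$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p2}}]
By \eqref{Zc}, Lemma \ref{quasi} applies to $U_j$ with
$\Phi=G_j-[\Dj,\cB]U$. We estimate the three sources in turn. First,
\eqref{comm} gives
\begin{multline*}
\sum_j2^{j(s+2)}\|[\Dj,\cB]U\|_{L^1}\\
\lesssim\|V\|_{L^1B^{s+2}}\|V\|_{L^\infty B^{s+2}}
+\|r\|_{L^2B^{s+2}}\,\eps\|u\|_{L^2B^{s+3}}\lesssim ZZ^+ .
\end{multline*}
Second, \eqref{tame} gives
\begin{align*}
\|G\|_{L^1B^{s+2}}\lesssim{}&
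\|V\|_{L^2B^{s+1}}\|\cD U\|_{L^2B^{s+2}}
+\|V\|_{L^2B^{s+2}}\|\cD U\|_{L^2B^{s+1}}\\
&+\|U\|_{L^2B^{s+1}}^2\|U\|_{L^\infty B^{s+2}}\lesssim ZZ^+ .
\end{align*}
For the middle product we used the interpolation inequalities
\[
\|V\|^2_{L^2B^{s+2}}\le\|V\|_{L^1B^{s+2}}\|V\|_{L^\infty B^{s+2}},\qquad
\|\cD U\|^2_{L^2B^{s+1}}\le\|\cD U\|_{L^2B^s}\|\cD U\|_{L^2B^{s+2}},
\]
whose right-hand sides are $O(ZZ^+)$. Third, again by \eqref{tame},
\begin{align*}
\sum_j2^{j(s+2)}|Q_j|_*
&\lesssim\|q(u^\ell,f^\ell)\|_{L^1B^{s+3}}
+\|Q-q(u^\ell,f^\ell)\|_{L^1B^{s+2}}+\|Q\|_{\tL^2B^{s+2}}\\
&\lesssim Z\big(\|U^\ell\|_{L^2B^{s+3}}+\|U^h\|_{L^2B^{s+2}}
+\|U\|_{\tL^\infty B^{s+2}}\big)\lesssim ZZ^+ .
\end{align*}
So $Z^+\lesssim\|U(t_0)\|_{s+2}+ZZ^+$, which proves the first bound.

Lemma \ref{filter} and \eqref{nonlin} are uniform in $\eps$. They give
$\sum_j2^{js}[U_j]\lesssim\|U(t_0)\|_s+Z^2$, and the bound on $Z$
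follows. Lastly, \eqref{heat} gives, for $j>0$,
\[
\eps4^j\|u_j\|_{L^1}\lesssim\|u_j(t_0)\|+2^j\|U_j\|_{L^1}+\|N_j\|_{L^1}.
\]
Each term of $N$ is a product of two factors bounded by $CZ$ in the
space $L^2B^{s+1}$, so $\|N\|_{L^1B^{s+1}}\lesssim Z^2$. Multiplying by
$2^{j(s+1)}$ and summing bounds $\eps\|u^h\|_{L^1B^{s+3}}$. The low
frequencies are controlled by \eqref{Zc}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
By Proposition \ref{p2} and continuity in time, the approximate
solutions of Lemma \ref{constr} satisfy $Z\lesssim\mathcal Z_0$, and
hence $X_T\lesssim\mathcal Z_0$. That lemma, which allows $\eps=0$,
gives a global solution with $Z\lesssim\mathcal Z_0$ and
$U\in C(\R_+;B^s\cap B^{s+2})$. Proposition \ref{p2} applied to this
solution bounds $\eps\|u\|_{L^1B^{s+3}}$. The bounds and the continuity
pass from $r$ to $\varrho$ by \eqref{comp} and \eqref{diff}. Positivity
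holds as in Theorem \ref{t1}. Uniqueness is proved in the next section.
\end{proof}

\section{Vanishing viscosity limit: quantitative error estimate}
\label{s:limit}

\subsection{Difference equations}

Let $0\le\eps\le\bar\eps\le1$. Let $U$ be a solution constructed above,
with viscosity $\eps$. Let $\bar U$ be any strong solution on $[0,T]$
with viscosity $\bar\eps$ and $\mathcal Z_T<\infty$. Write
$\delta U=U-\bar U$, $\delta k=k(r)-k(\bar r)$, and so on. The operators
$\LL$, $\cA$, $\cB$ and $\cD$ are those of $U$. Then
\begin{multline*}
\partial_t\delta U+\LL\delta U+\cB\delta U
=-\delta S\,\nabla\bar V-\delta k\,\cA\bar u+\delta G+\delta Q\\
+(\eps-\bar\eps)(1-k(\bar r))(\Delta+2\nabla\dive)\bar u,
\end{multline*}
where each term is placed in the appropriate components.

\subsection{Estimate and convergence}

Let $Y=\sum_j2^{js}[\delta U_j]$. It is finite by Lemma \ref{filter}
with $Q=0$, since $\partial_t\delta U+\LL\delta U\in L^1_TB^s$. It
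controls $\delta U$ in $\tL^\infty B^s$, $\delta U^\ell$ in
$L^2B^{s+1}$, and $\delta U^h$ and $\cD\delta U$ in $L^2B^s$. Put
\begin{align*}
\Gamma={}&\|(U,\bar U)\|_{L^1B^{s+2}}
+\|(U,\bar U)\|_{L^2(B^{s+1}\cap B^{s+2})}\\
&+\|(\bar u-\bar b,\Lambda\bar f^\perp)\|_{L^2(B^s\cap B^{s+1})}
+\bar\eps\|\bar u\|_{L^1B^{s+3}} .
\end{align*}
By \eqref{comm}, \eqref{prod1} and \eqref{diff},
\begin{align*}
\sum_j2^{js}\|[\Dj,\cB]\delta U\|_{L^1}
&\lesssim\Gamma\big(\|\delta V\|_{L^\infty B^s}
+\eps\|\nabla\delta u\|_{L^2B^s}\big)\lesssim\Gamma Y,\\
\|(\delta S\,\nabla\bar V,\ \delta k\,\cA\bar u)\|_{L^1B^s}
&\lesssim\Gamma\|\delta V\|_{L^\infty B^s}\lesssim\Gamma Y .
\end{align*}
The term $\delta G$ has three kinds of contributions.
\begin{itemize}
\item In $k\,\delta(u-b)$ and $u\cdot\Lambda\delta f^\perp$, the first
factor lies in $L^2B^{s+1}$ and the second in $L^2B^s$.
\item In $\delta k\,(\bar u-\bar b)$ and
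$\delta u\cdot\Lambda\bar f^\perp$, we use \eqref{diff} and split
$\delta V=\delta V^\ell+\delta V^h\in L^2B^{s+1}+L^2B^s$. The other
factor lies in $L^2(B^s\cap B^{s+1})$.
\item In $\delta(kau)$, the difference lies in $L^\infty B^s$ and the
other two factors in $L^2B^{s+1}$.
\end{itemize}
Hence $\|\delta G\|_{L^1B^s}\lesssim(\Gamma+\Gamma^2)Y$, and Lemma
\ref{quasi} yields
\begin{equation}\label{stab}
Y\lesssim\|\delta U(0)\|_s+(\bar\eps-\eps)\Gamma+(\Gamma+\Gamma^2)Y
+\min\Big\{\|\delta Q\|_{L^1B^s},\ \sum_j2^{js}|\delta Q_j|_*\Big\}.
\end{equation}
The constant depends on $\bar U$ only through
$\|\bar r\|_{L^\infty B^{s+1}}$ and the range of $\bar r$.

\begin{proof}[\textbf{Uniqueness in Theorem \ref{t2}}]
Let $\bar\eps=\eps$ and $\delta U(0)=0$. Since
$\delta Q=q(\delta u,\bar f)+q(u,\delta f)$, we have
$\|\delta Q\|_{L^1B^s}\lesssim\sqrt T\,\Gamma Y$. As $\Gamma\to0$ when
$T\to0$, \eqref{stab} gives $Y=0$ for small $T$. The blocks of
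$\delta U$ are continuous in time, so the argument can be restarted at
the last time up to which $\delta U=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Let $U$ be the inviscid solution and $\bar U$ the viscous one. Then
$\Gamma\lesssim\delta_1$ for all $T$. As in the proof of \eqref{nonlin},
\[
\sum_j2^{js}|\delta Q_j|_*\lesssim\|(U,\bar U)\|_{\tL^2B^{s+1}}
\big(\|\delta U^\ell\|_{L^2B^{s+1}}+\|\delta U^h\|_{L^2B^s}
+\|\delta U\|_{\tL^\infty B^s}\big)\lesssim\delta_1Y .
\]
So \eqref{stab} gives $Y\lesssim\|\delta U(0)\|_s+\bar\eps$, uniformly
in $T$. By \eqref{diff}, $\|\delta\varrho\|_s\sim\|\delta r\|_s$, and
the first estimate follows. The second follows from
$\|z\|_{L^\infty_x}\lesssim\|z\|_s^{1/2}\|z\|_{s+2}^{1/2}$.
\end{proof}

\section{Uniform time-decay estimates}\label{s:decay}

Let $K=\mathcal Z_0+\|(\varrho_0,u_0,f_0)\|_{B^{\sigma_1}_\infty}$.

\subsection{Propagation of the lower-order norm}

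\begin{proposition}\label{p3}
Under the assumptions of Theorem \ref{t4},
$\sup_{t\ge0}\|U(t)\|_{B^{\sigma_1}_\infty}\lesssim K$.
\end{proposition}

\begin{proof}
It suffices to treat the approximate solutions, for which
$Y=\sup_j2^{j\sigma_1}[U_j]$ is finite. The quantity $Y+Z$ controls $U$
in $\tL^\infty B^{\sigma_1}_\infty$. It also controls $\nabla U$,
$\cA u$, $u-b$ and $\Lambda f^\perp$ in $\tL^2B^{\sigma_1}_\infty$: use
$Y$ for $j\le0$ and $Z$ for $j>0$. By \eqref{prod2}, the norms of $au$
and $Q$ in $\tL^2B^{\sigma_1}_\infty$ are at most $CZY$.

Each term of $\cB U$, $G$ and $\nabla Q$ is a product of one of these
$\tL^2B^{\sigma_1}_\infty$ functions and a factor of size $O(Z)$ in
$\tL^2B^{s+1}$. Its norm in $\tL^1B^{\sigma_1}_\infty$ is therefore at
most $CZ(Y+Z)$. Since
$|Q_j|_*\lesssim\|\nabla Q_j\|_{L^1}+\|Q_j\|_{L^2}$, Lemma \ref{filter}
gives
\[
Y\lesssim K+Z(Y+Z).
\]
The constant in \eqref{prod2} does not depend on $\sigma_1$, and
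$Z\lesssim\mathcal Z_0\le\delta_1$. Hence $Y\lesssim K$.
\end{proof}

\subsection{Proof of the decay estimates}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
Let $m=s+2-\sigma_1$, and put
\[
h_\sigma(t)=\|U\|_{\tL^\infty([t,\infty);B^\sigma)},\qquad h=h_{s+2},
\qquad\Sigma(t)=\sum_j2^{j(s+2)}\omega_j\|U_j(t)\|.
\]
The first bound in \eqref{top}, used on $[t,\infty)$, gives
\[
h(t)+\int_t^\infty\Sigma\,d\tau\lesssim\|U(t)\|_{s+2}\le h(t).
\]
Let $0<\theta\le1$ and $\tau\in[t,2t]$. Splitting the frequencies at
$2^j=\theta$ and using Proposition \ref{p3}, we get
$h(2t)\lesssim\|U(\tau)\|_{s+2}\lesssim K\theta^m+\theta^{-2}\Sigma(\tau)$.
Averaging in $\tau$ gives
\[
h(2t)\le CK\theta^m+C(\theta^2t)^{-1}h(t).
\]
Take $L=2^{m/2+1}C$ and $\theta^2=L/t$. For $t\ge L$ we obtain
\[
(2t)^{m/2}h(2t)\le C'K+\tfrac12t^{m/2}h(t).
\]
Since $h\lesssim K$, induction over dyadic intervals gives
$h(t)\lesssim K(1+t)^{-m/2}$. Splitting the frequencies at
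$2^j=(1+t)^{-1/2}$ then gives
\begin{equation}\label{hsig}
h_\sigma(t)\lesssim K(1+t)^{-\frac{\sigma-\sigma_1}2}
\qquad(\sigma_1<\sigma\le s+2).
\end{equation}
With \eqref{comp} and \eqref{diff}, this proves \eqref{dec1}.

Now let $\sigma_1<\sigma\le s+1$. Let $U^\perp$ be the component of $U$
orthogonal to $\ker\cR=\{u=b,\ f^\perp=0\}$, so that
$\|U_j^\perp\|\sim\|(u-b,f^\perp)_j\|$. The part of
$\|U^\perp(t)\|_\sigma$ with $j>0$ is at most $h_{\sigma+1}(t)$.

For $j\le0$, test the equation for $U_j$ with $U_j^\perp$. In the
kinetic terms, move $v$ and $\Lambda$ onto the test function. Since
$\langle\cR U_j,U_j^\perp\rangle\gtrsim\|U_j^\perp\|_\nu^2$, we get
\[
\frac d{dt}\|U_j^\perp\|^2+c\|U_j^\perp\|^2\lesssim g_j^2,\qquad
g_j=2^j\|U_j\|+\|(N^r_j,N^u_j)\|+\|\Dj(uf)\|.
\]
Thus $\|U_j^\perp(2t)\|\lesssim e^{-ct/2}\|U_j(t)\|
+\|g_j\|_{L^\infty(t,\infty)}$. Write the viscous nonlinearity through
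$k\nabla^2u=\nabla(k\nabla u)-\nabla k\,\nabla u$, and recall that
$j\le0$. By \eqref{prod1} and \eqref{Zc}, the terms of $g_j$ with a
derivative contribute $O(h_{\sigma+1})$ to the sum over $j$, and the
others contribute $O(h_{s+1}h_\sigma)$. Therefore
\[
\|U^\perp(2t)\|_\sigma\lesssim e^{-ct/2}h_\sigma(t)+h_{\sigma+1}(t)
+h_{s+1}(t)h_\sigma(t).
\]
Since $s+1-\sigma_1>1$, \eqref{hsig} gives \eqref{dec2}.
\end{proof}

\appendix

\section{Besov spaces and some analytic tools}\label{s:tools}

We use the homogeneous dyadic blocks $\Dj$ of \cite[Chapter 2]{BCD}, and
set $z^\ell=\sum_{j\le0}z_j$ and $z^h=z-z^\ell$. The norms are
$\|z\|_\sigma=\sum_j2^{j\sigma}\|z_j\|$ and
$\|z\|_{\sigma,\infty}=\sup_j2^{j\sigma}\|z_j\|$. Replacing $\|z_j\|$ by
$\|z_j\|_{L^p}$ defines the Chemin--Lerner spaces $\tL^pB^\sigma$ and
$\tL^pB^\sigma_\infty$. One has $\tL^pB^\sigma\subset L^pB^\sigma$, with
equality for $p=1$, and $L^pB^\sigma_\infty\subset\tL^pB^\sigma_\infty$.
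Also $B^s\subset L^d\cap\dot H^s$ and $B^{s+1}\subset L^\infty$.

\begin{lemma}[{\cite[Sections 2.6 and 2.10]{BCD}}]
Let $d\ge2$, and let $\Psi$ be smooth with $\Psi(0)=0$. Then
\begin{align}
\|yz\|_\sigma&\lesssim\|y\|_{s+1}\|z\|_\sigma
&&(-d/2<\sigma\le d/2),\label{prod1}\\
\|yz\|_{\sigma,\infty}&\lesssim\|y\|_{s+1}\|z\|_{\sigma,\infty}
&&(-d/2\le\sigma\le s),\label{prod2}\\
\|yz\|_{s-1,\infty}&\lesssim\|y\|_s\|z\|_{s,\infty},\label{prod3}\\
\|yz\|_\sigma&\lesssim\|y\|_{s+1}\|z\|_\sigma+\|y\|_\sigma\|z\|_{s+1}
&&(\sigma>0),\label{tame}\\
\|\Psi(z)\|_\sigma&\le C\|z\|_\sigma
&&(\sigma>0,\ z\in B^{s+1}),\label{comp}\\
\sum_j2^{j\sigma}\|[\Dj,y]\nabla z\|&\lesssim\|\nabla y\|_{s+1}\|z\|_\sigma
&&(-d/2<\sigma\le d/2+1).\label{comm}
\end{align}
The constant in \eqref{comp} depends on $\Psi$ and on the range of $z$.
For $\sigma=s$, \eqref{comm} also holds with a supremum on the left and
$\|z\|_{s,\infty}$ on the right. Estimates \eqref{prod1}--\eqref{comp}
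hold in Chemin--Lerner spaces, with time exponents combined by
H\"older's inequality.
\end{lemma}

The proofs, by Bony's decomposition, are unchanged when one factor takes
values in a Hilbert space. The constant in \eqref{prod2} is uniform in
$\sigma$. Indeed, the remainder term is estimated in $L^1_x$ using only
$\sigma+d/2\ge0$, and the one geometric series that occurs is
$\sum_{i<j}2^{(i-j)(d/2-\sigma)}\le1$. Taylor's formula and \eqref{comp}
give
\begin{equation}\label{diff}
\Psi(r)-\Psi(\bar r)=(\Psi'(0)+p)(r-\bar r),\qquad
\|p\|_\sigma\lesssim\|(r,\bar r)\|_\sigma\quad(\sigma>0).
\end{equation}
If $z$ is $j$-localized and $\partial_tz-\cA z=\phi$, the energy
identity gives
\begin{equation}\label{heat}
\min(\mu,\kappa)\,4^j\|z\|_{L^1}\lesssim\|z(t_0)\|+\|\phi\|_{L^1}.
\end{equation}

Fix a bounded set of frequencies. Let $\mathcal X$ be the space of
$U\in L^2(\R^d;\mathcal H)$ with spectrum in this set, and let
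$\mathcal X_\nu$ be the subspace where $f\in L^2_xH_\nu$, with norm
$\|U\|_\nu$. The form of $\LL$ is bounded on $\mathcal X_\nu$, and
$\langle\LL U,U\rangle+\|U\|^2\gtrsim\|U\|_\nu^2$. The theorem of
J.-L.~Lions \cite[Chapter 3]{LM} therefore applies. Its extension to
$L^1$ sources follows by density from the energy identity.

\begin{lemma}\label{lions}
For $U_0\in\mathcal X$ and $\Phi\in L^1_T\mathcal X$, the problem
$\partial_tU+\LL U=\Phi$, $U(0)=U_0$, has a unique solution in
$L^2_T\mathcal X_\nu$. It belongs to $C([0,T];\mathcal X)$, satisfies
the energy identity, and depends continuously on $(U_0,\Phi)$.
\end{lemma}

\section{Construction, positivity and uniqueness}\label{s:constr}

For the construction we replace $\chi$ and $k$ by smooth compactly
supported functions that agree with them near $0$. This has no effect on
solutions with $X_T$ small.

\begin{lemma}\label{constr}
Let $\mu,\kappa\ge0$ and $X_{\rm in}<\infty$. For each $n$, equation
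\eqref{eqJ} with $J=J_n$ and datum $J_nU_0$ has a maximal solution
$U^n$. Suppose that $X_T(U^n)\le c$ throughout its lifespan, for all
$n$, with $c$ as in Proposition \ref{p1}. Then the $U^n$ are global, and
a subsequence converges weakly to a solution $U$ of \eqref{eq} with
datum $U_0$. Uniform bounds on $X_T$, $Z$ or $\sup_j2^{j\sigma}[U_j^n]$
pass to $U$. A component of $U$ that lies in $\tL^\infty B^\sigma$ is
continuous with values in $B^\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal X=J_nL^2$. On bounded subsets of $\mathcal X$, Bernstein's
inequality gives
\[
\|J_n(N(U)-N(U'))\|\le C_n\big(\|U-U'\|_\nu+\|U'\|_\nu\|U-U'\|\big).
\]
So $J_nN$ maps bounded sets of $C_T\mathcal X\cap L^2_T\mathcal X_\nu$
into $L^1_T\mathcal X$ with Lipschitz constant $O(\sqrt T)$. Lemma
\ref{lions} and the contraction principle give a solution for a time
that depends only on $n$ and the $L^2$ norm of the datum. Since
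$\|U^n\|\le C_nX_T$, the solution is global.

By \eqref{Xcontrols} and \eqref{nonlin}, $N(U^n)$ is bounded in
$L^1_TB^s$. Since $B^s\subset L^d$, the functions $U^n$ and $\nabla r^n$
are bounded in $L^\infty L^d$, and $\nabla u^n$, $\nabla^2u^n$ and
$\partial_tV^n$ are bounded in $L^1_TL^d$. Thus $V^n$ is bounded in
$W^{1,1}((0,T)\times\Omega)$ for every ball $\Omega$. By Rellich's
theorem, along a subsequence, $V^n\to V$ in $L^1_{\rm loc}$ and almost
everywhere. We may also assume that
$(U^n,\nabla r^n)\rightharpoonup(U,\nabla r)$ weakly-$*$ in
$L^\infty L^d$. Ehrling's inequality
\[
\|z\|_{H^1(\Omega)}\le\eta\|z\|_{H^2(\Omega)}+C_\eta\|z\|_{L^1(\Omega)}
\]
shows that $u^n\to u$ in $L^1_TH^1(\Omega)$.

Write $k\nabla^2u=\nabla(k\nabla u)-k'(r)\nabla r\,\nabla u$ and
$u\cdot\Lambda f=\Lambda\cdot(uf)$. Up to an outer linear differential
operator, each term of $N$ is then a product of three factors:
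\begin{itemize}
\item a bounded continuous function of $r$;
\item one of $1$, $u$, $\nabla u$, which converge strongly in
$L^1_TL^2(\Omega)$;
\item one of $1$, $u$, $\nabla r$, $a$, $b$, $f$, which converge
weakly-$*$ in $L^\infty_TL^2(\Omega)$.
\end{itemize}
Hence $N(U^n)\to N(U)$ in distributions. Also $(1-J_n)N(U^n)\to0$,
because $N(U^n)$ is bounded in $L^1_T\dot H^s$ and $(1-J_n)\phi\to0$ in
$\dot H^{-s}$ for every test function $\phi$. Test functions need not
vanish at $t=0$, so $U$ solves \eqref{eq} with datum $U_0$.

The blocks $U^n_j$ converge weakly in $L^2_TL^2$. The bounds pass to $U$
by lower semicontinuity and Fatou's lemma. In particular
$N(U)\in L^1_TB^s$, and each $U_j$ is continuous in time by Lemma
\ref{lions}. A bound in $\tL^\infty B^\sigma$ makes the sum of the
blocks converge in $B^\sigma$ uniformly in time.
\end{proof}

\begin{lemma}\label{pos}
If $U$ solves \eqref{eq}, $X_T<\infty$ and $F_0\ge0$, then $F\ge0$ on
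$[0,T]$.
\end{lemma}

\begin{proof}
Let $\phi(x)=e^{-\sqrt{1+|x|^2}}$ and $g=\phi\,(e_0+f)=\phi F/e_0$.
Since $B^s\subset L^d$, we have
$g\in C_TL^2_{x,v}\cap L^2_TL^2_xH_\nu$. Moreover,
\[
\partial_tg+v\cdot\nabla g-\mathcal Lg
=\zeta:=u\cdot\Lambda g+(v\cdot\nabla\log\phi)\,g .
\]
Here $\zeta\in L^1_TL^2_{x,v}$, because $u\in L^2_TL^\infty_x$.

Mollify this equation in $x$; the left-hand side commutes with the
mollifier. Test it with the negative part of the mollified function. The
transport term vanishes. Removing the mollifier, we find that
$g_-=\min(g,0)$ satisfies
\begin{align*}
\frac12\|g_-(t)\|^2+\int_0^t\|\Lambda^*g_-\|^2
&\le\int_0^t\langle\zeta,g_-\rangle\\
&\lesssim\int_0^t(1+\|u\|_{L^\infty_x})
\big(\|g_-\|+\|\Lambda^*g_-\|\big)\|g_-\|.
\end{align*}
Young's and Gronwall's inequalities give $g_-=0$.
\end{proof}

\begin{lemma}\label{uniq}
Let $\mu,\kappa>0$. There is $\delta>0$ such that two solutions
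$U,\bar U$ of \eqref{eq} with the same datum and with $X_T\le\delta$
coincide on $[0,T]$.
\end{lemma}

\begin{proof}
It is enough to treat $T\le1$. Let $\delta U=U-\bar U$. With norms taken
on $[0,t]$, put
\[
Y(t)=\sup_j2^{j(s-1)}\big([\delta U_j]+4^j\|\delta u_j\|_{L^1}\big).
\]
Lemma \ref{filter} with $Q=0$, followed by \eqref{heat}, gives
\begin{equation}\label{u1}
Y(t)\lesssim\|\delta N\|_{\tL^1_tB^{s-1}_\infty}
+\int_0^t\|\delta r\|_{s,\infty}\,d\tau .
\end{equation}
The right-hand side is finite by \eqref{prod3}, since each term of $N$
is a product of factors in $L^\infty B^s$ and $L^1_TB^s$. The quantity
$Y$ controls $\delta u$ in
$\tL^2B^s_\infty\cap\tL^1B^{s+1}_\infty$, and it controls $\delta U$ and
$\Lambda\delta f$ in $\tL^2B^{s-1}_\infty$.

\emph{The nonlinear terms.} The terms of $\delta N$ that contain
$\delta r$ are
\[
u\cdot\nabla\delta r,\qquad\chi\nabla\delta r,\qquad
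\delta\chi\,\nabla\bar V,\qquad
\delta k\,(\bar u-\bar b+\bar a\bar u-\cA\bar u).
\]
By \eqref{prod2}, \eqref{prod3} and \eqref{diff}, their
$B^{s-1}_\infty$ norms are at most $C\gamma\|\delta r\|_{s,\infty}$,
where $\gamma=1+\|(u,\bar u)\|_{s+1}+\|\bar u\|_{s+2}\in L^1(0,T)$.

Up to a factor $1-k$, which is harmless by \eqref{prod2}, each remaining
term is of one of three types:
\begin{itemize}
\item one of $u,\chi,k\in\tL^2B^{s+1}$ times one of
$\nabla\delta u,\delta u,\delta a,\delta b,\Lambda\delta f
\in\tL^2B^{s-1}_\infty$;
\item $\delta u\in\tL^2B^s_\infty$ times one of
$\nabla\bar V,\bar a,\Lambda\bar f\in\tL^2B^s$;
\item $k\in\tL^\infty B^{s+1}$ times
$\cA\delta u\in\tL^1B^{s-1}_\infty$.
\end{itemize}
By \eqref{Xcontrols}, \eqref{prod2} and \eqref{prod3}, each has norm at
most $C\delta Y(t)$ in $\tL^1_tB^{s-1}_\infty$. For small $\delta$,
\eqref{u1} becomes
\begin{equation}\label{u2}
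Y(t)\lesssim\int_0^t\gamma\,\|\delta r\|_{s,\infty}\,d\tau .
\end{equation}

\emph{The density.} We have
\[
\partial_t\delta r+u\cdot\nabla\delta r
=-\delta\chi\dive\bar u-\delta u\cdot\nabla\bar r-(1+\chi)\dive\delta u .
\]
Test each block of this equation with $\delta r_j$, and use
\eqref{comm}, \eqref{prod1} and \eqref{prod2}. This gives
\[
\|\delta r\|_{L^\infty_tB^s_\infty}\lesssim
\delta\,\|\delta r\|_{L^\infty_tB^s_\infty}+\|\delta u\|_{L^1_tB^{s+1}},
\]
and the first term on the right is absorbed. Since
$\delta u\in L^1_T(B^s\cap B^{s+2})$, we have
$2^{j(s+1)}\|\delta u_j\|_{L^1}\le\min\{Y(t),C2^{-|j|}\}$. Summing in
$j$, we get
$\|\delta r(t)\|_{s,\infty}\lesssim Y(t)\log(e+1/Y(t))$. Hence, by
\eqref{u2},
\[
Y(t)\lesssim\int_0^t\gamma\,Y\log(e+1/Y)\,d\tau .
\]
The integral $\int_0^1dy/(y\log(e+1/y))$ diverges. Osgood's lemma
\cite[Lemma 3.4]{BCD} therefore gives $Y=0$.
\end{proof}

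\end{document}
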